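\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ol}{\overline}

\title{Improved Diameter Bounds for Prefix Reversals on Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{prefix reversal diameter} $\delta(n,k)$ is the largest number of prefix reversals needed to turn a string of length $n$ over $k$ letters into a given rearrangement of itself. We prove that $\delta(n,k)\le n+O(k^{19})$. Since $\delta(n,k)\ge n-1$ for $k\ge2$, this determines the diameter up to an additive constant for every fixed alphabet. For $k\ge 3$, the previous upper bounds had leading term $4n/3$, even for ternary strings.

The same bound holds for \emph{signed} strings, in which a reversal also turns each letter over. This improves the leading term $2n$ inherited from the burnt pancake problem.

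Both results come from one construction: an intermediate string, made of a bounded number of periodic blocks, that each of the two given strings can reach in $n/2+O(k^{19})$ reversals.
\end{abstract}

\section{Introduction}

Rearrangement problems ask how many operations of a given kind are needed to turn one sequence into another. The best known is the pancake problem, in which the sequences are permutations of $n$ letters and an operation reverses a prefix. Write $f(n)$ for the number of operations needed in the worst case. Gates and Papadimitriou~\cite{GP} proved that $f(n)\le(5n+5)/3$. The leading coefficient was lowered to $18/11$ by Chitturi et al.~\cite{Chit} and recently to $4/3$ by Qin, Sun, and Wang~\cite{QSW}. In the other direction, $f(n)\ge 15n/14$ when $14$ divides $n$~\cite{HS}; see~\cite{QSW} for later lower bounds. Motivated by genome rearrangement, such problems have also been studied for strings, in which letters may repeat~\cite{CI,RSW,H}.

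We study prefix reversals on strings over a small alphabet, both unsigned (Section~\ref{sec:unsigned}) and signed (Section~\ref{sec:signed}). In both settings we determine the diameter up to an additive term that depends only on the size of the alphabet.

\medskip
\noindent\textbf{Notation.} An \emph{item} is an object with two distinguishable ends. A \emph{stack} is a sequence of items, each in one of its two orientations, written with the top at the left. A \emph{block} is an interval of a stack. For a block $X$, we write $\ol X$ for $X$ in reverse order with every item turned over. A \emph{flip} replaces a stack $XY$ by $\ol XY$; we allow $X$ or $Y$ to be empty.

An \emph{adjacency} is the pair of facing ends of two consecutive items. If $X$ and $Y$ are nonempty, then the flip breaks the adjacency between them and joins the former top end of the stack to the top end of $Y$. All other adjacencies are preserved.

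A \emph{signed string} is a stack whose items are copies of letters. Forgetting orientations gives an ordinary string, on which flips act as prefix reversals. Two strings, signed or not, are \emph{compatible} if each letter occurs equally often in both. Their \emph{distance} $d(s,t)$ is the least number of flips that turn $s$ into $t$. Flips are involutions, so $d(s,t)=d(t,s)$. All constants in $O(\cdot)$ are absolute.

\subsection{Strings over a small alphabet}\label{sec:unsigned}

Let $\delta(n,k)$ be the largest distance between compatible unsigned strings of length $n$ with at most $k$ distinct letters. Hurkens, van Iersel, Keijsper, Kelk, Stougie, and Tromp~\cite{H} proved that $\delta(n,2)=n-1$ for $n\ge2$ and that
\[
n-1\le\delta(n,3)\le 4n/3\qquad(n>3).
\]
For larger alphabets, the best bound we know of is $\delta(n,k)\le f(n)\le(4/3+o(1))n$. We show that the linear gap disappears for every alphabet.

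\begin{theorem}\label{thm:main}
For all $n,k\ge2$, we have $n-1\le\delta(n,k)\le n+O(k^{19})$.
\end{theorem}

The lower bound is the binary result of~\cite{H}. We have not optimized the exponent $19$, but some dependence on $k$ is necessary, since $\delta(k,k)=f(k)$. In~\cite{H} every letter of the alphabet is required to occur; the diameter is $n+O(k^{19})$ under that convention too (see Section~\ref{sec:lower}).

For three letters, Theorem~\ref{thm:main} proves the following conjecture up to an additive constant. We do not prove the exact statement.

\begin{conjecture}[\cite{H}]\label{conj}
For all $n>3$, we have $\delta(n,3)=n-1$.
\end{conjecture}

\subsection{Signed strings}\label{sec:signed}

For signed permutations, or burnt pancakes, Cohen and Blum~\cite{CB} showed that the diameter lies between $3n/2$ and $2n-2$ for large $n$. When the alphabet is small, signs turn out to cost almost nothing. The following result implies the upper bound in Theorem~\ref{thm:main}.

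\begin{theorem}\label{thm:signed}
Any two compatible signed strings of length $n$ over $k$ letters are at distance at most $n+O(k^{19})$.
\end{theorem}

The signed version also identifies the unsigned pairs whose distance is close to the diameter. For unsigned strings $s$ and $t$, let $c(s,t)$ be the size of the intersection of their multisets of unordered pairs of consecutive letters.

\begin{cor}\label{cor:overlap}
Compatible unsigned strings $s,t$ of length $n$ over $k$ letters satisfy
\[
n-1-c(s,t)\le d(s,t)\le n-c(s,t)/4+O(k^{38}).
\]
\end{cor}

A flip creates only one adjacency, so the proof of Theorem~\ref{thm:signed} can waste only boundedly many flips. We meet in the middle, at a string that keeps about half of the adjacencies of each given string. Keeping pairs from both sides is the strategy of Qin, Sun, and Wang~\cite{QSW}, who also let many similar sequences of flips share their preparation, at a total cost of $o(n)$. We order the flips along alternating cycles, as in the breakpoint graphs of~\cite{BP,LC}. The main new step is Theorem~\ref{thm:cyclic}, in which the preparation is itself done by useful flips, so that the waste does not depend on $n$.

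\medskip
\noindent\textbf{Outline.} Section~\ref{sec:prelim} contains four elementary tools. In Section~\ref{sec:cyclic}, we show how to flip at many coloured items in a prescribed cyclic order of colours. Section~\ref{sec:bounds} applies this to strings, and Section~\ref{sec:end} closes with a remark.

\section{Preliminaries}\label{sec:prelim}

The only external result needed for our upper bounds is the Hobby--Rice theorem, stated in Section~\ref{sec:split}.

\subsection{Rearranging blocks}

\begin{lemma}\label{lem:blocks}
If a stack is divided into $b$ blocks, then the blocks can be put in any order and orientations using at most $3b$ flips.
\end{lemma}
\begin{proof}
Fill the positions from the bottom. Bring the required block to the top, turn it over if necessary, and flip it into place.
\end{proof}

\subsection{Decompositions into cycles}

We need cycle decompositions in which few different cycles appear. Loops and parallel arcs are allowed.

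\begin{lemma}\label{lem:cycles}
Let $D$ be a digraph on $v$ vertices whose arcs are partitioned into closed trails and at most $h$ other trails. Then all but at most $hv$ arcs can be partitioned into at most $v^2$ groups, each consisting of parallel copies of one directed cycle.
\end{lemma}
\begin{proof}
While there is a directed cycle, remove as many arc-disjoint parallel copies of it as possible. Each step removes all arcs on some ordered pair of vertices, so there are at most $v^2$ steps. The remainder is acyclic, and at each vertex its out-degree minus in-degree is the same as in $D$. The positive differences sum to at most $h$. Hence the remainder is a union of at most $h$ paths, each with fewer than $v$ arcs.
\end{proof}

\subsection{Splitting sequences}\label{sec:split}

Hobby and Rice~\cite{HR} proved that, for any $r$ integrable real functions on an interval, there is a $\{\pm1\}$-valued function with at most $r$ sign changes that is orthogonal to all of them. Applying this to step functions, and rounding each sign change to the nearest integer, gives the following.

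\begin{lemma}\label{lem:HR}
For any $f_1,\dots,f_r:\{1,\dots,N\}\to[-1,1]$, there are signs $\varepsilon_1,\dots,\varepsilon_N$ with at most $r$ sign changes such that $\bigl|\sum_i\varepsilon_if_j(i)\bigr|\le r$ for every $j$.
\end{lemma}

The next lemma is the moving-knife argument from fair division~\cite{DS}.

\begin{lemma}\label{lem:knife}
Let $F$ be a sequence of items, some of them coloured, and let $q\ge1$. Suppose we are given a list of $h$ colours, possibly with repetitions, each occurring at least $hq$ times in $F$. Then the list can be ordered as $c_1,\dots,c_h$, and $F$ can be written as $F_0F_h\cdots F_2F_1$, so that each $F_i$ with $i\ge1$ begins with an item of colour $c_i$ and contains exactly $q$ items of that colour.
\end{lemma}
\begin{proof}
At step $i$, remove the shortest suffix $F_i$ that contains $q$ items of some colour $c_i$ still on the list, and delete one entry $c_i$ from the list. This suffix has at most $q$ items of each colour that was on the list. Thus every colour still listed at step $i$ has at least $(h-i+1)q$ items left, and the process does not get stuck.
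\end{proof}

\section{Flipping at colours in cyclic order}\label{sec:cyclic}

Throughout this section, the stack initially has exactly $m$ items of each of the colours $1,\dots,r$. Any other items are uncoloured. An item is \emph{upright} if it has its initial orientation. To \emph{use} an upright coloured item is to flip all items strictly above it and erase its colour. A \emph{round} consists of $r$ consecutive flips that use items of colours $1,\dots,r$ in this order, and a \emph{run} is a sequence of consecutive rounds.

\begin{theorem}\label{thm:cyclic}
There is a sequence of flips, made up of $O(r^4)$ runs and $O(r^4)$ other flips, that uses all but fewer than $2r^2$ coloured items and leaves every item upright.
\end{theorem}

We first arrange the stack so that one block assigned to each colour is always upright. This gives a run that uses a fixed fraction of the items, and repeating it would waste $O(\log m)$ flips for fixed $r$. We then remove the dependence on $m$ by refilling the blocks without interrupting the run.

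\subsection{Layouts}

A \emph{pile} is a possibly empty sequence of upright items. A \emph{layout} has one pile $Z$ of colour $1$, two piles $A_j,B_j$ of each colour $j\ge2$, and an additional pile $H$ called the \emph{hand}. A pile may contain items of any colours. The layout represents the stack
\[
\ol H\,D_1\cdots D_{r-1}\,Z,
\]
where $D_1,\dots,D_{r-1}$ list, in some order, one of the blocks $A_j\ol{B_j}$ and $B_j\ol{A_j}$ for each $j\ge2$. These two blocks are reversals of one another. For each colour, exactly one of its piles appears without a bar; we call it \emph{exposed}.

Suppose that the exposed pile of colour $j$ is $S=XY$, where $Y$ begins with an item of colour $j$. Let $U$ consist of the blocks $D_i$ that lie above the one containing $S$, or all of them if $S=Z$. Using the first item of $Y$ has the effect
\[
\ol H\,U\,XY\,V\ \longrightarrow\ \ol X\,\ol U\,HY\,V.
\]
The result is again a layout. \emph{The new hand is $X$, the pile $S$ becomes $HY$, and no other pile changes its contents.} We call this a \emph{move on $S$}.

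A move of colour $j$ acts on the order and orientations of the blocks $D_i$ as an involution that does not depend on the contents of the piles. A round therefore acts as a fixed permutation of the $2^{r-1}(r-1)!$ possible arrangements. Fix an initial arrangement. Then the sequence of piles on which a run moves is determined in advance, and it is purely periodic with a period of
\[
p\le 2^rr!
\]
rounds. Call a pile \emph{active} if it occurs in this sequence. There are at most $2r-1$ active piles, including $Z$, and each is moved on in any $p$ consecutive rounds. The other piles $A_j,B_j$ will be empty.

By Lemma~\ref{lem:blocks}, we can pass from any layout to a stack of upright items in $O(r)$ flips.

\subsection{A short run}

\begin{lemma}\label{lem:short}
If $m\ge2r$, then a run of $\lfloor m/(2r)\rfloor$ rounds can be performed with $O(r)$ other flips, leaving every item upright.
\end{lemma}
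\begin{proof}
Let $q=\lfloor m/(2r)\rfloor$. Apply Lemma~\ref{lem:knife} to the stack, listing the colour of each active pile. By Lemma~\ref{lem:blocks}, we can form a layout with hand $F_0$ in which each active pile has $q$ items of its own colour. In each move, use the highest item of that colour in the pile. The pile then loses only one item of its own colour, so $q$ rounds are possible.
\end{proof}

\subsection{A long run}

\begin{lemma}\label{lem:long}
There is a number $M=M(r)$ with $\log M=O(r^2)$ such that, if $m\ge M$, then one run and $O(r)$ other flips leave fewer than $M$ items of each colour, with every item upright.
\end{lemma}
\begin{proof}
Set
\[
L=10r^2p,\qquad \kappa=16r^2,\qquad M=(72r^2\kappa L)^2.
\]
Define $m_1=m$ and $m_{g+1}=m_g-\lfloor m_g/(4r)\rfloor$, and let $G$ be least with $m_{G+1}<M$. The run will have $G$ \emph{stages}. Stage $g$ starts with $m_g$ items of each colour and lasts $\lfloor m_g/(4r)\rfloor$ rounds.

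Let $\gamma_g=G-g+1$ be the number of stages left at the start of stage $g$. Since $m_{g+1}\le(1-1/(8r))m_g$ for $g\le G$, we have $\gamma_g\le9r\ln m_g\le 9r\sqrt{m_g}$. As $m_g\ge M$, this gives
\begin{equation}\label{eq:room}
8r\kappa L\gamma_g\le m_g\qquad(1\le g\le G).
\end{equation}
In particular, every stage lasts at least $L$ rounds.

\medskip
\noindent\emph{Bases and caps.} We reserve a \emph{base} for each active pile, with the colour of that pile. We also reserve a \emph{cap}, of colour $1$, for each active pile and for the hand. These are at most $4r$ disjoint blocks, each containing $LG$ items of its own colour. We require the following.
\begin{equation}\label{eq:sparse}
\parbox{0.82\linewidth}{A suffix of a base, or a prefix of a cap, that has $i$ items of its own colour has at most $\kappa i$ coloured items in total.}
\end{equation}

To find these blocks, apply Lemma~\ref{lem:knife} with $q=\lfloor m/(4r)\rfloor\ge m/(8r)$. For each required base or cap we obtain a separate block with $q$ items of the required colour, and with at most $rm\le\kappa q/2$ coloured items in total. Give weight $\kappa-1$ to its items of the required colour, weight $-1$ to its other coloured items, and weight $0$ to the rest. The total weight is at least $\kappa q/2$.

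For a base, take a prefix $J$ of maximum weight. Every suffix of $J$ has nonnegative weight. Moreover, $J$ has at least $q/2$ items of the required colour, and $q/2\ge LG$ by~\eqref{eq:room}. The shortest suffix of $J$ with $LG$ such items is the base. Caps are found symmetrically.

Using $O(r)$ flips, form a layout in which the hand and each active pile begin with a cap, and each active pile ends with its base. Put all other items in $Z$, between its cap and its base.

At the start of stage $g$, we redefine each base to be its shortest suffix with $L\gamma_g$ items of its own colour, and each cap to be its shortest such prefix. This involves no flips. During a stage, bases and caps shrink in the same way as their items are used. We will use at most $L$ items from each of them per stage, always the highest available one in a base and the lowest in a cap. Hence the parts needed for the next stage remain intact. Bases stay in their piles. Caps travel between piles, but the hand and every active pile always begin with one.

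The part of the hand or of a pile outside its cap and base is its \emph{load}. By~\eqref{eq:room} and~\eqref{eq:sparse}, at the start of stage $g$ the bases and caps together have at most $4r\kappa L\gamma_g\le m_g/2$ coloured items. So the loads have at least $m_g/2$ items of each colour.

\medskip
\noindent\emph{Two kinds of move.} During a stage, each active pile will receive a \emph{stock}: a block of its load with many items of its own colour.
\begin{itemize}
\item A \emph{passing move} on a pile uses the highest remaining item of its own colour in its stock, or in its base if it has no stock yet. Everything above that item goes to the hand, and the next move puts it on a pile of the next colour.
\item A \emph{holding move} on $Z$ uses the lowest remaining item of colour $1$ in its cap. The whole load of $Z$ stays in $Z$, and the former hand is put above it.
\end{itemize}
Unless stated otherwise, every move on $Z$ is holding and every other move is passing. Under this rule, a block that lies in a load, above any stock, travels intact through piles of increasing colour. It waits at most $p$ rounds in each, so it reaches $Z$ within $rp$ rounds and then stays there. We now describe stage $g$.

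\medskip
\noindent\emph{Step 1: collecting the loads.} At the start of the stage, no pile has a stock. Follow the default rule for $rp$ rounds. The load $F$ of $Z$ now contains all items that were in loads at the start of the stage, and none of them has been used. Thus $F$ has at least $m_g/2$ items of each colour.

Let $q_g=\lfloor m_g/(4r)\rfloor$. By Lemma~\ref{lem:knife}, we can order the active piles as $S_1,\dots,S_h$ and write $F=F_0F_h\cdots F_1$, where $F_i$ begins with an item of the colour of $S_i$ and contains $q_g$ such items.

\medskip
\noindent\emph{Step 2: delivering the stocks.} For $i=1,\dots,h$ in turn, we make $F_i$ the stock of $S_i$. Suppose that, at the start of round $t$, the block $T=F_0F_h\cdots F_i$ lies in the load of $Z$, above its stock if it has one. If $S_i=Z$, then $T$ is already in the right pile.

Otherwise, let $j\ge2$ be the colour of $S_i$. Choose a round $t_j$ in which we move on $S_i$, with $t+rp\le t_j<t+rp+p$. For $a=j-1,\dots,2$, consider the pile of colour $a$ that is moved on in round $t_{a+1}$, and let $t_a$ be the last earlier round in which that pile is moved on. Periodicity gives $t_{a+1}-p\le t_a<t_{a+1}$, so $t_2\ge t$. Hold $T$ in $Z$ until round $t_2$, and make a passing move on $Z$ in that round. Then $T$ is put on a pile of colour $a$ in round $t_a$, for each $a=2,\dots,j$. In particular, it arrives in $S_i$.

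In either case, the next move on $S_i$ uses the first item of $F_i$. The rest of $F_i$ stays in $S_i$ as its stock. The block $F_0F_h\cdots F_{i+1}$ goes to the hand and returns to $Z$ by the default rule. One delivery, including this return, takes at most $2rp+2p+1\le5rp$ rounds.

\medskip
\noindent\emph{Step 3: using the stocks.} Steps 1 and 2 take at most $rp+(2r-1)5rp\le L$ rounds. Each round uses at most one item from any base or cap, as promised. For the rest of the stage, make only passing moves. Every active pile now has a stock, so these moves use no item of a base or a cap. A stock starts with $q_g$ items of its own colour and loses at most one of them per round. The stage lasts $q_g$ rounds in all, so no stock runs out too early.

\medskip
The stages consist entirely of moves and together form one run. After the last stage, make all items upright with $O(r)$ flips. Finally, $p\le2^rr!$ gives $\log M=O(r^2)$.
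\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
If $m\ge M$, apply Lemma~\ref{lem:long}. Then apply Lemma~\ref{lem:short} repeatedly until fewer than $2r$ items of each colour remain. Each application multiplies this number by at most $1-1/(4r)$, so there are $O(r\log M)=O(r^3)$ applications. Each has one run and $O(r)$ other flips.
\end{proof}

\section{Improved bounds on prefix reversal diameters}\label{sec:bounds}

\subsection{Relinking ends}

Suppose that each end of each item has one of $v$ \emph{types}, and that the types are partitioned into pairs $\{x,x^*\}$ with $x\ne x^*$. Call an adjacency \emph{good} if its ends have types $x$ and $x^*$ for some $x$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:relink}
Suppose that a stack of $N$ items has equally many ends of types $x$ and $x^*$, for every $x$. Then at most $N+O(v^6)$ flips suffice to reach a stack with $O(v^6)$ bad adjacencies.
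\end{lemma}
\begin{proof}
Consider the ends that are not in good adjacencies, including the two outer ends of the stack. Match those of type $x$ with those of type $x^*$, for every $x$. The union of this matching with the bad adjacencies consists of alternating cycles and one alternating path. Orient each component. Every bad adjacency is then traversed from one end, its \emph{entry}, to the other, its \emph{exit}.

Represent an adjacency with entry type $x$ and exit type $y$ by an arc $x^*\to y$. These arcs form closed trails and at most one other trail on the set of types. By Lemma~\ref{lem:cycles}, all but at most $v$ of them fall into at most $v^2$ groups, each consisting of copies of a directed cycle. Put a \emph{mark} on the entry of each adjacency in a group, and colour the marks of a group by the positions of their arcs along its cycle. If a mark of colour $j$ has exit type $y$, then every mark of the next colour in the same group is on an end of type $y^*$.

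We process the groups one at a time. Suppose that the current group has $r\le v$ colours and $m$ marks of each. Let $f_j(i)$ be the number of marks of colour $j$ on the top end of the $i$th item, minus the number on its bottom end. Apply Lemma~\ref{lem:HR}, and turn over in place each maximal block with sign $-1$. This takes $O(r)$ flips. For each colour, at least $(m-r)/2$ marks now face up and at least $(m-r)/2$ face down.

Select $\max\{0,\lceil(m-r)/2\rceil\}$ marks of each colour facing in each direction. An item has at most one mark facing up, so we may apply Theorem~\ref{thm:cyclic} to the items carrying the selected upward marks. Afterwards every item has the same orientation as before. Flip the whole stack, so that the selected downward marks face up, and apply the theorem again. All but $O(r^2)$ marks of the group have now been used.

Over all groups there are $O(v^6)$ runs and $O(v^6)$ other flips, and $O(v^4)$ of the original bad adjacencies have no used mark. Every flip in a run uses a different mark, so there are at most $N+O(v^6)$ flips in total.

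It remains to count the bad adjacencies at the end. Call a mark \emph{spoiled} if its original adjacency is broken before the mark is used. Each original bad adjacency carries at most one mark, so a flip in a run cannot spoil another mark. Hence $O(v^6)$ marks are spoiled.

A flip at an unspoiled mark breaks its original bad adjacency and brings the exit to the top of the stack. If the next flip of the run is also at an unspoiled mark, then it joins this exit to an end of the paired type, replacing a bad adjacency by a good one. Thus, if there were initially $b$ bad adjacencies, at least $b-O(v^6)$ flips reduce their number by one. Each of the remaining $O(v^6)$ flips increases it by at most one.
\end{proof}

\subsection{Upper bound}

A \emph{domino} is a block of two letters. Its \emph{inner} ends are the two ends that form its adjacency. We will divide most of $s$ into red dominoes and most of $t$ into blue dominoes, and then find a string in which the two kinds overlap alternately.

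\begin{lemma}\label{lem:middle}
Let $s$ and $t$ be compatible signed strings over $k$ letters. There are $g=O(k^2)$ signed words $w_1,\dots,w_g$, each of even length at most $4k$, and positive integers $\mu_1,\dots,\mu_g$ with the following property. For each $i$, write $w_i=a_1\cdots a_\ell$, and consider the two lists
\[
a_1a_2,\ a_3a_4,\ \dots,\ a_{\ell-1}a_\ell
\qquad\text{and}\qquad
a_2a_3,\ a_4a_5,\ \dots,\ a_\ell a_1 .
\]
All but $O(k^3)$ letters of $s$ are partitioned into dominoes which, up to reversal, form $\mu_i$ copies of the first list for each $i$. The same holds for $t$ with the second lists.
\end{lemma}
\begin{proof}
Denote the ends of a letter $a$ by $a^+$ and $a^-$, and let $n_a$ be its number of occurrences. Consider first the pairing $\{1,2\},\{3,4\},\dots$ of the positions of $s$. Set $f_a(i)=1$ or $-1$ if position $i$ holds $a$ and its inner end in this pairing is $a^+$ or $a^-$, respectively. Otherwise set $f_a(i)=0$.

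Apply Lemma~\ref{lem:HR} to these $k$ functions. Use the above pairing in the blocks with sign $+1$, and the pairing $\{2,3\},\{4,5\},\dots$ in the blocks with sign $-1$, omitting pairs that cross a boundary. This gives disjoint red dominoes that cover all but $O(k)$ letters. For each $a$, each of $a^+$ and $a^-$ occurs as an inner end $n_a/2+O(k)$ times, where the error may have either sign. Choose blue dominoes in $t$ in the same way.

We can now identify the occurrences of each letter in $s$ with those in $t$ so that, with $O(k^2)$ exceptions in total, each occurrence has one end inside a red domino and its other end inside a blue domino. Discard the dominoes that contain an exception. The remaining dominoes form two matchings, whose union consists of alternating cycles and $O(k^2)$ alternating paths.

Traverse each component in one direction, orienting each letter accordingly. Every domino is then read as a signed word $ab$, equal to the domino or its reversal. Represent it by an arc
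\[
(a,\mathrm{red})\to(b,\mathrm{blue})\qquad\text{or}\qquad(a,\mathrm{blue})\to(b,\mathrm{red}),
\]
according as it is red or blue. This digraph has at most $4k$ vertices. By Lemma~\ref{lem:cycles}, all but $O(k^3)$ arcs fall into $O(k^2)$ groups of parallel cycles. For the $i$th group, let $\mu_i$ be the number of cycles, and let $w_i$ list the signed letters on its cycle, starting at the tail of a red arc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Apply Lemma~\ref{lem:middle}. The red and the blue dominoes cover the same multiset of letters, so the same $O(k^3)$ letters are left over in $s$ and in $t$. Arrange them in a signed word $z$, and let
\[
u=w_1^{\mu_1}\cdots w_g^{\mu_g}\,z.
\]
We show that both $s$ and $t$ are at distance at most $n/2+O(k^{19})$ from $u$.

Starting from $s$, use Lemma~\ref{lem:blocks} to put the leftover letters at the bottom, in the form $z$, without breaking any red domino. This takes $O(k^3)$ flips. Regard each red domino as a single item; there are at most $n/2$ of them.

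Label each domino by its index $i$ and its position in the first list of $w_i$. Its two ends are \emph{initial} and \emph{terminal}, as read in $w_i$. The type of an end consists of the label of its domino and whether it is initial or terminal. Pair the terminal type of each position with the initial type of the cyclically next position in the same list. There are $O(k^3)$ types, and paired types occur equally often.

By Lemma~\ref{lem:relink}, after at most $n/2+O(k^{18})$ flips the dominoes form $O(k^{18})$ blocks in which all adjacencies are good. Up to reversal, each such block is a segment of some $w_iw_iw_i\cdots$. Divide it into a power of $w_i$, possibly empty, and $O(k)$ single dominoes. For each $i$, every position in the list occurs equally often among the single dominoes, so they can be assembled into copies of $w_i$. Lemma~\ref{lem:blocks} now produces $u$ with $O(k^{19})$ further flips.

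For $t$, let $w_i'$ be obtained by moving the first letter of $w_i$ to the end. The same argument with the blue dominoes reaches $(w_1')^{\mu_1}\cdots(w_g')^{\mu_g}z$. Moving one letter in each of the $g$ powers gives $u$, at a cost of $O(k^2)$ flips. Therefore
\[
d(s,t)\le d(s,u)+d(t,u)\le n+O(k^{19}).\qedhere
\]
\end{proof}

To obtain the upper bound in Theorem~\ref{thm:main}, orient the letters of both strings arbitrarily, apply Theorem~\ref{thm:signed}, and forget the orientations.

\subsection{Lower bound and extremal pairs}\label{sec:lower}

\begin{proof}[Proof of Corollary~\ref{cor:overlap}]
Write $c=c(s,t)$. A flip changes at most one pair of consecutive letters, and $n-1-c$ of the pairs of $t$ are missing from $s$. This gives the lower bound.

For the upper bound, match $c$ pairs of consecutive positions in $s$ with $c$ pairs in $t$ that hold the same letters. Classify the matches by the parities of their first positions in $s$ and in $t$. One of the four classes has at least $c/4$ members, and its pairs are disjoint in both strings. Contract each of these pairs to a new signed letter, named by its unordered pair of letters, and orient the other letters arbitrarily. We obtain compatible signed strings of length at most $n-c/4$ over at most $k+k^2$ letters. Now apply Theorem~\ref{thm:signed}.
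\end{proof}

For example, let $s'=0\cdots01\cdots1$ and $t'=0101\cdots$ be compatible strings of length $n-k+2\ge2$, and append the letters $2,\dots,k-1$ to both. The pair $\{0,1\}$ occurs $n-k+1$ times in the second string and once in the first, so their distance is at least $n-k$. Hence the diameter differs from $n$ by $O(k^{19})$ also when all $k$ letters must occur.

\section{Concluding remark}\label{sec:end}

For every fixed alphabet with at least two letters, the signed and unsigned prefix reversal diameters are $n+O(1)$. More generally, both are $(1+o(1))n$ when $k=o(n^{1/19})$. By Corollary~\ref{cor:overlap}, there is an absolute constant $C$ such that the upper bound in Conjecture~\ref{conj} holds for all ternary strings with $c(s,t)\ge C$. What remains of that conjecture is the case of strings with only boundedly many pairs in common, where every wasted flip must be accounted for. It would also be interesting to know whether the additive term in Theorem~\ref{thm:main} can be reduced to $O(k)$, which would be the best possible order.

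\begin{thebibliography}{99}

\bibitem{BP} V.~Bafna and P.~A. Pevzner. Genome rearrangements and sorting by reversals. \emph{SIAM J. Comput.} 25 (1996), 272--289.

\bibitem{Chit} B.~Chitturi, W.~Fahle, Z.~Meng, L.~Morales, C.~O. Shields, I.~H. Sudborough, and W.~Voit. An $(18/11)n$ upper bound for sorting by prefix reversals. \emph{Theoret. Comput. Sci.} 410 (2009), 3372--3390.

\bibitem{CI} D.~A. Christie and R.~W. Irving. Sorting strings by reversals and by transpositions. \emph{SIAM J. Discrete Math.} 14 (2001), 193--206.

\bibitem{CB} D.~S. Cohen and M.~Blum. On the problem of sorting burnt pancakes. \emph{Discrete Appl. Math.} 61 (1995), 105--120.

\bibitem{DS} L.~E. Dubins and E.~H. Spanier. How to cut a cake fairly. \emph{Amer. Math. Monthly} 68 (1961), 1--17.

\bibitem{GP} W.~H. Gates and C.~H. Papadimitriou. Bounds for sorting by prefix reversal. \emph{Discrete Math.} 27 (1979), 47--57.

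\bibitem{HS} M.~H. Heydari and I.~H. Sudborough. On the diameter of the pancake network. \emph{J. Algorithms} 25 (1997), 67--94.

\bibitem{HR} C.~R. Hobby and J.~R. Rice. A moment problem in $L_1$ approximation. \emph{Proc. Amer. Math. Soc.} 16 (1965), 665--670.

\bibitem{H} C.~Hurkens, L.~van Iersel, J.~Keijsper, S.~Kelk, L.~Stougie, and J.~Tromp. Prefix reversals on binary and ternary strings. \emph{SIAM J. Discrete Math.} 21 (2007), 592--611. arXiv:math/0602456.

\bibitem{LC} A.~Labarre and J.~Cibulka. Polynomial-time sortable stacks of burnt pancakes. \emph{Theoret. Comput. Sci.} 412 (2011), 695--702.

\bibitem{QSW} C.~Qin, X.~Sun, and C.~Wang. A four-thirds upper bound for pancake sorting. arXiv:2612.29200, 2026.

\bibitem{RSW} A.~J. Radcliffe, A.~D. Scott, and E.~L. Wilmer. Reversals and transpositions over finite alphabets. \emph{SIAM J. Discrete Math.} 19 (2005), 224--244.

\end{thebibliography}

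\end{document}
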